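# A short proof of the random coding theorem for almost disjunctive list-decoding codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'yachkov, Vorobyev, Polyanskii and Shchukin proved lower bounds on the capacity and error exponent of almost disjunctive list-decoding codes. We give a short proof of their theorem with the same bounds. The inequality $\Pr(D\mid W)\le\Pr(D)/\Pr(W)$ replaces their enumeration of types and their optimization in $2^s$ variables. It leads to a formula from which the convexity and the zero set of the exponent can be read off. One integral comparison replaces their asymptotic case analysis, and places the capacity bound strictly between $(\ln2)/s$ and $(\ln2)/(s-1)$ for every $s\ge2$.

## 1. The theorem

We write $\log=\log_2$ and $[x]^+=\max\{x,0\}$. Let $h$ be the binary entropy function, and let
$$K(\alpha,p)=\alpha\log\frac{\alpha}{p}+(1-\alpha)\log\frac{1-\alpha}{1-p}.$$

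Fix integers $s,L\ge1$. A *code* of length $N$ and size $t$ is a list $X_1,\dots,X_t$ of subsets of $\{1,\dots,N\}$, the supports of the columns of a binary matrix. A set $S$ of $s$ indices is *bad* if $\bigcup_{i\in S}X_i$ contains $X_j$ for at least $L$ indices $j\notin S$.

Let $\epsilon_L(s,R,N)$ be the least possible fraction of bad $s$-sets in a code of length $N$ and size $\lceil2^{RN}\rceil$. Let $t_\epsilon(N)$ be the largest size of a code of length $N$ in which this fraction is at most $\epsilon$. The *error exponent* and the *capacity* are
$$\mathbf E_L(s,R)=\limsup_{N\to\infty}\frac{-\log\epsilon_L(s,R,N)}N,\qquad C_L(s)=\lim_{\epsilon\downarrow0}\,\limsup_{N\to\infty}\frac{\log t_\epsilon(N)}N .$$

We now define the bounds of [1]. Assume $s\ge2$; the degenerate case $s=1$ is treated in §3.5. For $0<Q<1$ put $J=[Q,\min\{1,sQ\}]$. The function
$$\varphi(y)=Q\,\frac{1-y^s}{1-y}=Q(1+y+\dots+y^{s-1})$$
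increases strictly from $Q$ to $sQ$ on $[0,1]$. For $q=\varphi(y)\in J$ define
$$\mathcal A(q)=(1-q)\log(1-q)+q\log\frac{Qy^s}{1-y}+sQ\log\frac{1-y}y+sh(Q),\tag{1}$$
taking limits at the endpoints of $J$. Put
$$B(q)=h(Q)-q\,h(Q/q),\qquad q_0=\varphi(1-Q)=1-(1-Q)^s,$$
and, for $R\ge0$,
$$C(s,Q)=B(q_0),\qquad E(R,Q)=\min_{q\in J}\big\{\mathcal A(q)+L[B(q)-R]^+\big\}.\tag{2}$$
Finally, let
$$A_L(s,Q)=\log\frac Q{1-y}-sK(Q,1-y)-LK\Big(Q,\frac{1-y}{1-y^s}\Big),\tag{3}$$
where $y$ is the unique root in $[1-Q,1)$ of
$$y=1-Q+Qy^s\Big[1-\Big(\frac{y-y^s}{1-y^s}\Big)^L\Big].\tag{4}$$
Maximizing over $0<Q<1$, set
$$\underline C(s)=\max_QC(s,Q),\qquad \underline E(R)=\max_QE(R,Q),\qquad M=\max_QA_L(s,Q).$$
In the notation of [1], $\underline E(R)=\underline{\mathbf E}_L(s,R)$ and $M=(s+L-1)\underline R^{(1)}_L(s)$. We verify below that the root and the maxima exist.

**Theorem** ([1, Theorem 2]). *Let $s,L\ge1$.*

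1. *$C_L(s)\ge\underline C(s)$, and $\mathbf E_L(s,R)\ge\underline E(R)$ for all $R>0$.*
2. *$\underline C(s)>(\ln2)/s$. As $s\to\infty$, both $\underline C(s)$ and any maximizer $Q(s)$ of $C(s,\cdot)$ equal $(1+o(1))(\ln2)/s$.*
3. *The function $\underline E$ is convex, positive for $R<\underline C(s)$, and zero for $R\ge\underline C(s)$. For $s\ge2$ there is $R^{cr}\in[0,\underline C(s))$ such that*
$$\underline E(R)=M-LR\quad(0\le R\le R^{cr}),\qquad \underline E(R)>M-LR\quad(R>R^{cr}).\tag{5}$$

In [1] the last assertion is also stated for $s=1$. In that case $M$ is undefined, and no choice of $M$ makes the assertion true; see §3.5.

## 2. Earlier work and what is new

The simplest proof of the whole theorem that I know of is the original one [1], which builds on [2]. Its computation of $\mathcal A$ by types and Lagrange multipliers is used again in [3].

Related results cover parts of the statement. The function $C(s,Q)$ is the mutual information between one of $s$ independent Bernoulli$(Q)$ bits and their disjunction. Laarhoven [4, Proposition 2] found the asymptotics of its maximum and maximizer by Taylor expansion, with error terms $O(s^{-2})$. For $L=1$ and growing $s$, the constant $\ln 2$ is achieved by near-constant-weight random designs [5] and by Reed–Solomon-based constructions [6, 7]. These results do not give the exponent in Claims 1 and 3.

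The contribution here is a simpler proof. We keep the ensemble and the union bound of [1], and replace the three laborious steps as follows. Comparisons refer to the arXiv text of [1].

| Step | In [1] | Here |
|---|---|---|
| Size of a union of $s$ codewords | Types on $\{0,1\}^s$, then Lagrange multipliers and the Karush–Kuhn–Tucker theorem | A ratio of binomial probabilities and one derivative |
| Convexity of $\underline E$ | Three regimes, implicit differentiation, and a monotonicity check | Partial minimization of a convex function |
| Claim 2 | Expansions and exclusion of three limiting regimes of $Q(s)$ | One integral comparison, valid for all $s\ge2$ and all $Q$ |

The proof also gives the explicit finite-length bound (9), and the inequalities
$$\frac{\ln2}s<\underline C(s)<\frac{\ln2}{s-1}\qquad(s\ge2).\tag{6}$$
The left inequality is asserted in [1], but the proof there treats only $s\to\infty$. Section 4, which is not needed for the theorem, reproves the further statement of [1] that the exponent is exact for the ensemble.

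Comparing a constant-composition distribution with a product distribution is a classical device in coding theory; see, for example, [8]. The point here is to leave the bias of the product distribution free: it turns out to be the parameter $y$ in (1). In §3.3, the substitution $u=(1-Q)^s$ and an $O(1/s)$ form of (10) appear in [4]. The function $\ln u\,\ln(1-u)$ is familiar from Bloom filters [9].

## 3. Proof

We use the standard estimate
$$\frac{2^{nh(k/n)}}{n+1}\le\binom nk\le2^{nh(k/n)},\tag{7}$$
which holds because $k$ is the most likely of the $n+1$ values of $\mathrm{Bin}(n,k/n)$. It implies that $\Pr\{\mathrm{Bin}(n,p)=k\}$ lies between $2^{-nK(k/n,p)}/(n+1)$ and $2^{-nK(k/n,p)}$.

We also note that
$$B'(q)=\log(1-Q/q),\qquad B(1)=0.$$
Thus $B$ is convex and nonnegative on $[Q,1]$.

### 3.1. A formula for $\mathcal A$

For $0<y<1$ put
$$a(q,y)=K(q,1-y^s)-sK(Q,1-y).$$

**Lemma 1.** *For $q\in J$ we have $\mathcal A(q)=\sup_{0<y<1}a(q,y)$. For interior $q$, the supremum is attained where $\varphi(y)=q$.*

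*Proof.* Let $q$ be interior. The derivative
$$\frac{\partial a}{\partial y}=\frac s{y\ln2}\Big(\frac q{1-y^s}-\frac Q{1-y}\Big)$$
has the sign of $q-\varphi(y)$. So the maximum is attained where $\varphi(y)=q$. There $q/(1-y^s)=Q/(1-y)$, and hence
$$a(q,y)=q\log\frac Q{1-y}+(1-q)\log\frac{1-q}{y^s}+s\big[h(Q)+Q\log(1-y)+(1-Q)\log y\big].$$
This is (1).

A supremum of continuous convex functions of $q$ is convex and lower semicontinuous. At an endpoint of $J$ it therefore equals its limit from the inside. ∎

Three facts follow.

**(a) Convexity.** By Lemma 1, $\mathcal A$ is convex. So the expression minimized in (2) is jointly convex in $(q,R)$. Its minimum over $q$ is then convex in $R$, and so is $\underline E$, a maximum of such functions.

**(b) Zeros.** Taking $y=1-Q$ in Lemma 1 gives $\mathcal A(q)\ge K(q,q_0)$, with equality at $q_0$. So $\mathcal A$ is nonnegative and vanishes only at $q_0$. By (2), $E(R,Q)\ge0$, with equality exactly when $R\ge C(s,Q)$. Hence $\underline E(R)\ge0$, with equality exactly when $R\ge\underline C(s)$.

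**(c) Continuity and maxima.** In (1), $y$ is a continuous function of $q/Q$. The total coefficients of $\log y$ and $\log(1-y)$ are $s(q-Q)=O(y)$ and $sQ-q=O(1-y)$. So $\mathcal A$ is finite and jointly continuous in $(Q,q)$, endpoints included. Since the endpoints of $J$ move continuously, $E(R,Q)$ is continuous in $Q$.

Taking $q=q_0$ in (2) gives
$$0\le E(R,Q)\le L\,C(s,Q)\le L\,h(Q).$$
Thus $E(R,\cdot)$ and $C(s,\cdot)$ tend to zero at both ends of $(0,1)$ and attain their maxima.

### 3.2. Proof of Claim 1

Let $t=\lceil2^{RN}\rceil\ge s+L$, and first suppose that $Q=w/N$ for an integer $0<w<N$. Choose $X_1,\dots,X_t$ independently and uniformly among the $w$-subsets of $\{1,\dots,N\}$. The expected fraction of bad sets equals the probability $P_N$ that $\{1,\dots,s\}$ is bad. So $\epsilon_L(s,R,N)\le P_N$.

Put $U=X_1\cup\dots\cup X_s$. Each possible value of $|U|$ has the form $k=qN$ with $q\in J$.

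To bound $\Pr\{|U|=k\}$, take an $N\times s$ binary matrix with independent entries, each equal to $0$ with probability $y$. Let $D$ be the event that exactly $k$ rows are nonzero. Let $W$ be the event that every column has weight $w$. Given $W$, the columns are independent uniform $w$-sets, *whatever the value of $y$*. Therefore
$$\Pr\{|U|=k\}=\Pr(D\mid W)\le\frac{\Pr(D)}{\Pr(W)}=\frac{\Pr\{\mathrm{Bin}(N,1-y^s)=k\}}{\Pr\{\mathrm{Bin}(N,1-y)=w\}^s}\le(N+1)^s\,2^{-Na(q,y)}.\tag{8}$$
By Lemma 1, optimizing over $y$ replaces $a(q,y)$ by $\mathcal A(q)$.

Given $U$ with $|U|=k$, the other $t-s\le2^{RN}$ sets lie in $U$ independently, each with probability
$$p=\binom kw\Big/\binom Nw\le(N+1)2^{-NB(q)}.$$
By the union bound, the probability that at least $L$ of them do so is at most
$$\min\{1,2^{RN}p\}^L\le(N+1)^L\,2^{-NL[B(q)-R]^+}.$$
Multiplying by (8) and summing over $k$ gives
$$\epsilon_L(s,R,N)\le P_N\le(N+1)^{s+L+1}\,2^{-NE(R,\,w/N)}.\tag{9}$$

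Now let $Q$ maximize $E(R,\cdot)$, take $w=\lfloor QN\rfloor$, and let $N\to\infty$. By (c), $\mathbf E_L(s,R)\ge\underline E(R)$. If $0<R<\underline C(s)$, then (9) tends to zero by (b), so $C_L(s)\ge R$. Hence $C_L(s)\ge\underline C(s)$. ∎

### 3.3. Proof of Claim 2

Put $u=(1-Q)^s=1-q_0$. The formula for $B'$ gives
$$C(s,Q)\ln2=-\int_0^u\ln\Big(1-\frac Q{1-z}\Big)dz=\int_0^u\!\!\int_0^Q\frac{dx\,dz}{1-x-z}.$$
We compare this with
$$\int_0^u\!\!\int_0^Q\frac{dx\,dz}{(1-x)(1-z)}=\ln(1-Q)\ln(1-u)=\frac{g(u)}s,\qquad g(u):=\ln u\,\ln(1-u).$$
We have $1-u=Q\sum_{i=0}^{s-1}(1-Q)^i\ge sQ(1-Q)^{s-1}$. So, in the interior of the rectangle of integration,
$$0<1-\frac{1-x-z}{(1-x)(1-z)}=\frac{xz}{(1-x)(1-z)}<\frac{Qu}{(1-Q)(1-u)}\le\frac1s.\tag{10}$$
Consequently, for every $Q$,
$$\frac{g(u)}s<C(s,Q)\ln2<\frac{g(u)}{s-1}.\tag{11}$$

The function $g$ is symmetric about $1/2$. It increases strictly on $(0,1/2)$, because
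$$u(1-u)g'(u)=(1-u)\ln(1-u)-u\ln u$$
is strictly concave there and vanishes at both ends. So the maximum of $g$ is $g(1/2)=\ln^22$. As $Q$ ranges over $(0,1)$, so does $u$, and (11) gives (6).

At a maximizer $Q(s)$, (6) and (11) give $g(u)>(1-1/s)\ln^22$. This forces $u\to1/2$ as $s\to\infty$. Hence $Q(s)=1-u^{1/s}=(1+o(1))(\ln2)/s$. ∎

### 3.4. Proof of Claim 3

By (a) and (b), only the critical rate remains. We first evaluate the exponent at $R=0$.

**Lemma 2.** *Equation (4) has a unique root in $[1-Q,1)$, and*
$$E(0,Q)=A_L(s,Q)<L\,C(s,Q).$$

*Proof.* Put $r=1-Q/\varphi(y)=(y-y^s)/(1-y^s)$, which increases with $y$. Equation (4) rearranges to
$$\varphi(y)+\frac{Qy^s}{1-y}\,r^L=1.$$
The left side is continuous and strictly increasing. It equals $1-y^s(1-r^L)<1$ at $y=1-Q$, and tends to infinity as $y\to1$. So there is a unique root.

Fix $y$ to be this root, and put $q_1=\varphi(y)$. Then $q_0<q_1<\min\{1,sQ\}$, and
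$$\frac{q_1}{1-y^s}=\frac Q{1-y},\qquad\frac{1-q_1}{y^s}=\frac Q{1-y}\,r^L.\tag{12}$$

The strictly convex function $f(q)=a(q,y)+LB(q)$ has derivative
$$f'(q)=\log\frac q{1-y^s}-\log\frac{1-q}{y^s}+L\log\Big(1-\frac Qq\Big),$$
which vanishes at $q_1$ by (12). By Lemma 1, $f\le\mathcal A+LB$, with equality at $q_1$. So $q_1$ is the unique minimizer of $\mathcal A+LB$. Since $B\ge0$,
$$E(0,Q)=f(q_1)<\mathcal A(q_0)+LB(q_0)=L\,C(s,Q).$$

Finally, (12) and the definition of $B$ give
$$K(q_1,1-y^s)=\log\frac Q{1-y}+L(1-q_1)\log r,\qquad B(q_1)=-K\Big(Q,\frac Q{q_1}\Big)-(1-q_1)\log r.$$
The terms in $\log r$ cancel in $f(q_1)$, leaving (3). ∎

Now consider
$$G(R)=\underline E(R)+LR=\max_Q\min_{q\in J}\big\{\mathcal A(q)+L\max\{B(q),R\}\big\}.$$
The last expression shows that $G$ is nondecreasing and $L$-Lipschitz on $[0,\infty)$. By Lemma 2 and (c), the maximum defining $M$ is attained. Applying Lemma 2 at a maximizer, and then (b), we get
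$$G(0)=M<L\,\underline C(s)=G(\underline C(s)).$$
So $\{R\ge0:G(R)=M\}$ is an interval $[0,R^{cr}]$ with $R^{cr}<\underline C(s)$, and $G>M$ beyond it. This is (5). ∎

### 3.5. The case $s=1$

Here $J=\{Q\}$, and (1) gives $\mathcal A(Q)=0$ for every $y$. Thus
$$C(1,Q)=h(Q),\qquad\underline C(1)=1>\ln2,\qquad\underline E(R)=L[1-R]^+.$$
The argument of §3.2 applies with $|U|=w$ always. So Claims 1 and 2 and the first sentence of Claim 3 hold.

Equation (4) becomes $y=1-Q+Qy$, which has no root below $1$. Thus $M$ is undefined. The only value compatible with (5) is $M=\underline E(0)=L$, and then (5) holds precisely for $R^{cr}=1=\underline C(1)$. The strict inequality $R^{cr}<\underline C(s)$ therefore requires $s\ge2$.

This completes the proof of the theorem.

## 4. Supplement: the exponent is exact for the ensemble

The following statement is made in [1] outside Theorem 2. It follows by showing that the two inequalities used in §3.2 lose only subexponential factors.

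**Proposition.** *For fixed $R>0$ and $0<Q<1$, the ensemble with $w=\lfloor QN\rfloor$ satisfies $P_N=2^{-NE(R,Q)+o(N)}$.*

*Proof.* The upper bound follows from (9) and (c). For the lower bound, let $s\ge2$, fix $q=\varphi(y)$ in the interior of $J$, and put $k=\lfloor qN\rfloor$.

*The union bound.* Condition on $U$ with $|U|=k$. From the other codewords form $L$ disjoint groups of size $n=\lfloor(t-s)/L\rfloor$. Independently, each group contains a subset of $U$ with probability
$$1-(1-p)^n\ge1-e^{-np}\ge\tfrac12\min\{1,np\}.$$
By (7), $p=2^{-NB(q)+o(N)}$. So $\{1,\dots,s\}$ is bad with conditional probability at least $2^{-NL[B(q)-R]^+-o(N)}$.

*The conditioning bound.* The first inequality in (8) loses exactly the factor $\Pr(W\mid D)$. Given $D$, the $k$ nonzero rows are independent and identically distributed. Each nonzero pattern has probability at least some $c=c(s,y)>0$, and each entry has mean
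$$\theta=\frac{1-y}{1-y^s}=\frac Qq\in\Big(\frac1s,\,1\Big).$$

Reserve the last $m=\lceil N^{2/3}\rceil$ nonzero rows. Let $w-d_j$ be the weight of column $j$ outside these rows. Since $\theta k=w+O(1)$, Chebyshev's inequality shows that, with probability $1-o(1)$, we have $|d_j-\theta m|\le N^{3/5}$ for all $j$. For large $N$ this implies $0\le d_j\le m$ and $\sum_jd_j\ge m$.

Order the reserved rows cyclically. Put ones in the first $d_1$ of them in column $1$, in the next $d_2$ in column $2$, and so on. This filling has no zero row and makes $W$ occur, and it has probability at least $c^m$. Thus $\Pr(W\mid D)=2^{-o(N)}$. By (7) and Lemma 1,
$$\Pr\{|U|=k\}=2^{-N\mathcal A(q)+o(N)}.$$

Multiplying the two estimates gives
$$\limsup_{N\to\infty}\frac{-\log P_N}N\le\mathcal A(q)+L[B(q)-R]^+.$$
By continuity, the infimum of the right side over interior $q$ is $E(R,Q)$. For $s=1$, the first estimate with $k=w$ suffices. ∎
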